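\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\inv}{inv}
\newcommand{\B}{\,|\,}
\newcommand{\N}{\,\phantom{|}\,}

\title{Sorting permutations by reversals of bounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many steps does it take to sort a permutation of length $n$ if each step
reverses at most $\ell$ consecutive entries? For $\ell=2$ the worst case is
$\binom n2$. For $\ell=3$, which is Heath and Vergara's problem of sorting by
short swaps, it was known to lie between $n^2/6$ and $3n^2/16$, up to lower
order terms. We show that for every fixed $\ell$ it is
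$n^2/(2\lfloor \ell^2/3\rfloor)+O(n^{3/2})$. The leading term stays the same if
all rearrangements of $\ell$ consecutive entries are allowed and, for even
$\ell$, if only reversals of length exactly $\ell$ are allowed. The proofs
use the terminology of sorting plans that Claesson and Guðmundsson introduced for
pop-stacks.

\medskip\noindent
\emph{Keywords:} permutation, reversal, short swap, diameter, sorting plan,
Bruhat order
\end{abstract}

\section{Introduction}

The number of swaps of adjacent entries needed to sort a permutation is its
number of inversions, and so is $\binom n2$ in the worst case. If a step may
reverse any interval of entries, then the worst case drops to $n-1$, as Bafna
and Pevzner~\cite{BP} showed. Between these two extremes lie the reversals of
bounded length, which have been studied as a model of genome
rearrangement~\cite{FLRTV}. Let $D_\ell(n)$ be the least number such that every
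permutation of length $n$ can be sorted by that many reversals of length at
most $\ell$. It is the diameter of a Cayley graph of the symmetric group.

Already for $\ell=3$ the asymptotic value of this diameter has been open. Heath
and Vergara~\cite{HV}, who called these reversals \emph{short swaps}, proved
that $\frac13\binom n2\le D_3(n)\le n^2/4+O(n)$. Feng, Meng and
Sudborough~\cite{FMS} lowered the upper bound to $5n^2/24+O(n\log n)$. Feng,
Sudborough and Lu~\cite{FSL} then reached $3n^2/16+O(n\log n)$, the best bound
that we know of. Chen and Skiena~\cite{CS} studied reversals of length exactly
$\ell$, on a line and on a circle. Their lower and upper bounds have quadratic
terms of order $n^2/\ell^2$ and $n^2/\ell$, respectively.

A pass through a pop-stack also reverses intervals, namely the maximal
decreasing runs. To count the permutations sortable by $k$ passes, Claesson and
Guðmundsson~\cite{CG} erased the entries from the record of the passes and
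studied the remaining array of blocks, the \emph{sorting plan}. Two
observations drive their argument. First, the entries of a block that has just
been reversed constrain the next pass so much that, after the first pass,
blocks have size at most three. Second, when a plan does not fit the entries,
this is witnessed by two adjacent entries, a \emph{violating pair}.

We borrow their terminology for arbitrary sequences of reversals. The first
observation has an analogue on average: a block is assembled from at most three earlier ones. This
gives a lower bound, and it suggests a plan that attains the bound on the
decreasing permutation. The Bruhat order lets us run that plan on any other
permutation, repairing what we also call violating pairs as they appear. The result is that
\[
  D_\ell(n)=\frac{n^2}{2\lfloor \ell^2/3\rfloor}+O(n^{3/2})
\]
for every fixed $\ell$. In particular, $D_3(n)\sim n^2/6$. We also obtain the
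same leading term for reversals of a fixed even length on a line.

Several ingredients have classical relatives. The count in
Section~\ref{sec:pieces} is akin to Melchior's inequality for line
arrangements~\cite{Mel} and to the breakpoint bound for reversals~\cite{KS}.
For $\ell=3$, a plan like that of Section~\ref{sec:folds} can also be read off
from the orchard configurations~\cite{BGS}, using the circular sequences of
Goodman and Pollack~\cite{GP}. The order in Section~\ref{sec:violating} is the
Bruhat order, and Lemma~\ref{lem:window} is a form of its lifting
property~\cite{BB}. Comparison with the decreasing permutation is familiar from
primitive sorting networks~\cite[Section~5.3.4]{Knuth}, and Albert and
Vatter~\cite{AV} use a similar order on binary words to study pop-stacks.

\section{Plans and pieces}\label{sec:pieces}

Throughout, $\ell\ge3$ is fixed, and implied constants depend only on $\ell$.
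Put $q=\lfloor \ell/3\rfloor$, write $\ell=a+b+c$ with $a,b,c\in\{q,q+1\}$, and
let
\[
  g=ab+bc+ca=\lfloor \ell^2/3\rfloor .
\]
We write $[n]=\{1,\dots,n\}$, and $\delta_n=n\,(n-1)\cdots1$ for the decreasing
permutation.

A \emph{move} rearranges the entries in an interval of at most $\ell$
positions, called its \emph{block}. An \emph{$\ell$-reversal} reverses a block
of length exactly $\ell$, and a \emph{swap} reverses a block of length $2$. Any
rearrangement of $w$ consecutive entries can be carried out with at most
$\binom w2$ swaps.

As an example, the following seven moves sort $\delta_6$ when $\ell=3$. In each
row the block about to be reversed is printed in bold.
\[
\begin{array}{l@{\qquad}l}
\mathbf6\B\mathbf5\B\mathbf4\B3\B2\B1 & r_1=3\\
4\N5\N\mathbf6\B\mathbf3\B\mathbf2\B1 & r_2=3\\
4\N5\B2\N3\N\mathbf6\B\mathbf1 & r_3=2\\
4\N\mathbf5\B\mathbf2\N3\B1\N6 & r_4=2\\
4\B2\N\mathbf5\B\mathbf3\B\mathbf1\N6 & r_5=3\\
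\mathbf4\B\mathbf2\B\mathbf1\N3\N5\B6 & r_6=3\\
1\N2\N\mathbf4\B\mathbf3\N5\B6 & r_7=2\\
1\N2\B3\N4\B5\B6 &
\end{array}
\]
We begin with a bar in every gap. Each move erases the bars inside its block
and puts bars at the two ends of the block. The number $r_t$ counts the parts
into which the bars cut the $t$th block. Let us make this precise.

\begin{definition}
A \emph{trace} is a sequence $\pi_0,\dots,\pi_T$ of permutations of $[n]$,
together with intervals $B_1,\dots,B_T$, such that $\pi_t$ is obtained from
$\pi_{t-1}$ by a move with block $B_t$. Its \emph{plan} is the sequence
$B_1,\dots,B_T$. Two entries \emph{meet} in move $t$ if both lie in $B_t$ when
that move is made.
\end{definition}

\begin{definition}
Given a plan, let $P_0$ be the partition of $[n]$ into singletons. Let $P_t$
consist of $B_t$ and, for each $I\in P_{t-1}$, the maximal intervals of
$I\setminus B_t$. The members of $P_t$ are called \emph{pieces}. We let $r_t$
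be the number of pieces of $P_{t-1}$ that intersect $B_t$.
\end{definition}

The pieces depend on the plan alone, but they carry information about the
entries.

\begin{lemma}\label{lem:met}
Two distinct entries of $\pi_t$ that lie in the same piece of $P_t$ have met in
one of the first $t$ moves.
\end{lemma}
\begin{proof}
For $t=0$ there is no such pair. For $t>0$, the piece is either $B_t$, or a
part of a piece of $P_{t-1}$ that move $t$ leaves untouched. In the first case
the entries meet in move $t$, and in the second we use induction.
\end{proof}

The next lemma resembles the bound of three on block sizes
in~\cite{CG}.

\begin{lemma}\label{lem:three}
Every plan with $T$ blocks satisfies $r_1+\dots+r_T\le 3T+n-1$.
\end{lemma}
\begin{proof}
The $r_t$ pieces that intersect $B_t$ are replaced by $B_t$, at most one piece
to its left, and at most one piece to its right. Hence
$|P_t|\le|P_{t-1}|-r_t+3$. Sum over $t$, and use $|P_0|=n$ and $|P_T|\ge1$.
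\end{proof}

\begin{lemma}\label{lem:new}
At most $g+(r_t-3)\binom{q+1}2$ pairs of entries meet for the first time in
move $t$.
\end{lemma}
\begin{proof}
For every integer $x$ we have $(x-q)(x-q-1)\ge0$, that is,
\begin{equation}\label{eq:tangent}
  \binom x2\ge qx-\binom{q+1}2,
\end{equation}
with equality when $x\in\{q,q+1\}$. Let $B_t$ have length $j$, and let the
pieces of $P_{t-1}$ cut it into parts of sizes $x_1,\dots,x_r$, where $r=r_t$.
By Lemma~\ref{lem:met}, the number of pairs that meet for the first time is at
most
\[
  \binom j2-\sum_{i=1}^r\binom{x_i}2
  \le\binom j2-qj+r\binom{q+1}2
  \le\binom \ell2-q\ell+r\binom{q+1}2 .
\]
The second inequality holds because the difference of its two sides is
$(\ell-j)(\ell+j-1-2q)/2$, and $\ell\ge2q+1$. Finally, the equality case
of~\eqref{eq:tangent} gives
\[
  g=\binom\ell2-\binom a2-\binom b2-\binom c2
   =\binom\ell2-q\ell+3\binom{q+1}2. \qedhere
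\]
\end{proof}

\begin{proposition}\label{prop:lower}
If a permutation $\pi$ of $[n]$ with $\inv(\pi)$ inversions is sorted by $T$
moves, then
\[
  gT\ge\inv(\pi)-\binom{q+1}2(n-1).
\]
\end{proposition}
\begin{proof}
The relative order of two entries can change only when they meet, so each
inverted pair meets at some point. Sum the bound of Lemma~\ref{lem:new} over
all moves and apply Lemma~\ref{lem:three}.
\end{proof}

A single reversal can remove $\binom\ell2$ inversions. The proposition says
that over a long run no more than $g$ are removed per move, whatever the moves
do inside their blocks.

\section{Folds}\label{sec:folds}

The proofs above suggest what an optimal plan should look like: nearly every
block should be made up of three parts, of sizes $a$, $b$ and $c$. We now build
such a plan for $\delta_n$. It passes through a permutation of the following
shape.

A \emph{bundle} is a run of entries in consecutive positions. For collections
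of entries $A$ and $A'$ we write $A<A'$ if every entry of $A$ is smaller than
every entry of $A'$.

\begin{definition}
A \emph{$(b,c)$-fold of order $j$} is a concatenation
$S_1L_1S_2L_2\cdots S_jL_j$ of bundles with $|S_i|=b$, $|L_i|=c$ and
\[
  L_j<\dots<L_2<L_1<S_1<S_2<\dots<S_j .
\]
The order of the entries inside a bundle is immaterial.
\end{definition}

Let $R$ be a bundle of length $a$ standing just to the left of a fold. One
$\ell$-reversal turns $RS_1L_1$ into $L_1S_1R$. Continuing in this way, $j$
reversals carry $R$ across the fold:
\begin{equation}\label{eq:trip}
  R\,S_1L_1S_2L_2\cdots S_jL_j\ \longrightarrow\ L_1S_1L_2S_2\cdots L_jS_j\,R .
\end{equation}
We call this a \emph{trip}. Trips can be used to grow a fold inside $\delta_n$.
For instance, with $\ell=3$, two trips and a few swaps at the ends take a fold
of order $3$ to one of order $6$:
\[
\begin{array}{l}
12\ 11\ (8\ 7\ 9\ 6\ 10\ 5)\ 4\ 3\ 2\ 1\\
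12\ 7\ (8\ 6\ 9\ 5\ 10\ 4)\ 11\ 3\ 2\ 1\\
7\ 6\ (8\ 5\ 9\ 4\ 10\ 3)\ 12\ 11\ 2\ 1\\
(7\ 6\ 8\ 5\ 9\ 4\ 10\ 3\ 11\ 2\ 12\ 1)
\end{array}
\]

\begin{lemma}\label{lem:fold}
Let $n=mg(b+c)$ for a positive integer $m$. Then $\delta_n$ can be turned into
a $(b,c)$-fold using $O(n)$ swaps and a number of $\ell$-reversals that is at
most
\[
  \frac{b}{b+c}\cdot\frac{n^2}{2g}.
\]
\end{lemma}
\begin{proof}
Put $p=b(b+c)$, $x=bc$ and $y=a(b+c)$. Then
\[
  pc=x(b+c),\qquad pa=yb,\qquad x+y=g,
\]
and consequently $pa+(p+y)c=g(b+c)$. We work in $m$ rounds. After $i$ rounds
the permutation will have the form $XFY$, where $F$ is a $(b,c)$-fold of order
$ig$, the sequences $X$ and $Y$ are decreasing, $Y<F<X$, and
\[
  |X|=(m-i)\,pa,\qquad |Y|=(m-i)(p+y)c .
\]
For $i=0$ we just cut $\delta_n$ in two. In the first round we use $O(1)$ swaps
to rearrange the last $pa$ entries of $X$ and the first $(p+y)c$ entries of $Y$
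into a fold of order $g$.

Now let $1\le i<m$, put $j=ig$, and write $F=S_1L_1\cdots S_jL_j$. Cut the
first $pc$ entries of $Y$ into bundles $L_{j+1},\dots,L_{j+p}$ of length $c$.
The next round consists of $p$ trips. Before the $h$th trip the permutation is
\[
  X'\;U\;S_1L_hS_2L_{h+1}\cdots S_jL_{h+j-1}\;V\;Y' .
\]
Here $X'$ and $Y'$ are what remains of $X$ and $Y$, the bundle $U$ holds the
entries of $L_1,\dots,L_{h-1}$, and the bundle $V$ holds the $(h-1)a$ entries
removed from $X$ so far. Let $R$ be the last $a$ entries of $X'$. Move $R$ past
$U$, carry it across the fold as in~\eqref{eq:trip}, and then move $L_{h+j}$
left, past $V$ and $R$, so that it follows $S_j$. The bundle $L_h$ joins $U$
and the bundle $R$ joins $V$, which restores the displayed form with $h+1$ in
place of $h$. As $U$ and $V$ have bounded length, this takes $j$ of the
$\ell$-reversals and $O(1)$ swaps.

After $p$ trips we have $|U|=pc=x(b+c)$, $|V|=pa=yb$ and
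\[
  Y'<L_{p+j}<\dots<L_{p+1}<U<S_1<\dots<S_j<V<X' .
\]
Rearrange $U$ into a fold of order $x$. Rearrange $V$ and the first $yc$
entries of $Y'$ into a fold of order $y$; its bundles of length $b$ then come
from $V$, and its bundles of length $c$ from $Y'$. Both steps take $O(1)$
swaps. By the inequalities above, the three adjacent folds together form a fold
of order $x+j+y=(i+1)g$. The round has removed $pa$ entries from $X$ and
$(p+y)c$ entries from $Y$, as required.

In total we use $O(m)$ swaps, and the number of $\ell$-reversals is
\[
  \sum_{i=1}^{m-1}p\,ig\le\frac{pgm^2}{2}=\frac{b}{b+c}\cdot\frac{n^2}{2g}.
  \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:plan}
The permutation $\delta_n$ can be sorted using $O(n)$ swaps and at most
$n^2/(2g)$ of the $\ell$-reversals.
\end{proposition}
\begin{proof}
Using $O(n)$ swaps we can put a bounded number of the largest entries in their
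final positions. We may therefore assume that $n$ is a multiple of $g(b+c)$.
Lemma~\ref{lem:fold} takes $\delta_n$ to a $(b,c)$-fold $S_1L_1\cdots S_jL_j$.

With the roles of $b$ and $c$ exchanged, the lemma also gives a sequence of
reversals taking $\delta_n$ to a $(c,b)$-fold. Reversals act on positions, so
they commute with replacing each entry $v$ by $n+1-v$. Hence the same sequence
takes the identity to the complement of a $(c,b)$-fold. In that complement the
bundles of length $c$ hold the $jc$ smallest values and decrease from left to
right, while the bundles of length $b$ increase. It therefore equals
$L_1S_1\cdots L_jS_j$, up to the order inside bundles.

We pass from $S_1L_1\cdots S_jL_j$ to this permutation with $O(n)$ swaps, and
then run the second sequence backwards to reach the identity. The numbers of
$\ell$-reversals in the two sequences add up to at most $n^2/(2g)$.
\end{proof}

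\section{Violating pairs}\label{sec:violating}

We would like to use the plan of Proposition~\ref{prop:plan} on other
permutations. Reversing its blocks blindly will not do, since that sorts only
$\delta_n$. Sorting each block does work, as we shall see, but it may take
several reversals per block. We shall instead reverse each block unless a
particular adjacent pair objects. To keep such objections rare, we replace
permutations by words over a small alphabet.

For a word $u=u_1\cdots u_n$ over $[k]$, let
\[
  h_u(j,i)=\bigl|\{\,t\le i: u_t>j\,\}\bigr|
  \qquad(1\le j<k,\ 0\le i\le n).
\]
These numbers determine $u$. We write $us_i$ for the word obtained by swapping
$u_i$ and $u_{i+1}$.

\begin{definition}
Let $u$ and $v$ be rearrangements of the same word. We write $u\preceq v$ if
$h_u(j,i)\le h_v(j,i)$ for all $j$ and $i$. Their \emph{discrepancy} is
$\Delta(u,v)=\sum_{i=1}^n|u_i-v_i|$.
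\end{definition}

Among the rearrangements of a given word, the weakly increasing one is the
least in this order and the weakly decreasing one is the greatest. The
discrepancy does not change when the same move is applied to both words.

\begin{lemma}\label{lem:window}
Let $u\preceq v$ and let $B$ be an interval of positions. Obtain $u'$ from $u$
by sorting the letters in $B$ into weakly increasing order, and obtain $v'$
from $v$ by rearranging the letters in $B$ in any way. Then $u'\preceq v'$.
\end{lemma}
\begin{proof}
Let $B=\{i_0+1,\dots,i_1\}$. Only the values $h(j,i)$ with $i_0<i<i_1$ can
change. For such $i$, every word $z$ satisfies
\[
  h_z(j,i)\ge\max\{\,h_z(j,i_0),\ h_z(j,i_1)-(i_1-i)\,\},
\]
with equality if $z$ is weakly increasing on $B$. The right-hand side is no
larger for $z=u'$ than for $z=v'$. Hence $h_{u'}(j,i)\le h_{v'}(j,i)$.
\end{proof}

\begin{definition}
Let $u\preceq v$. The positions $i$ and $i+1$ form a \emph{violating pair} for
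$(u,v)$ if $us_i\not\preceq vs_i$.
\end{definition}

At a violating pair we shall swap the letters of $v$ and leave $u$ alone. The
next lemma shows that this is safe, and that it cannot happen often.

\begin{lemma}\label{lem:violating}
If $i$ and $i+1$ form a violating pair for $(u,v)$, then
\[
  u\preceq vs_i\qquad\text{and}\qquad \Delta(u,vs_i)\le\Delta(u,v)-2 .
\]
\end{lemma}
\begin{proof}
The swap affects only the values $h(j,i)$, so $h_{us_i}(j,i)>h_{vs_i}(j,i)$ for
some $j$. Since $h_u(j,i-1)\le h_v(j,i-1)$, this forces
\[
  h_u(j,i-1)=h_v(j,i-1),\qquad u_{i+1}>j,\qquad v_{i+1}\le j .
\]
The inequality $h_u(j,i+1)\le h_v(j,i+1)$ then forces $u_i\le j$ and $v_i>j$.
In particular $u_i<u_{i+1}$, and Lemma~\ref{lem:window} with $B=\{i,i+1\}$
gives $u\preceq vs_i$.

For the discrepancy, note that $|u_t-v_t|$ is the number of thresholds $j'$
that exactly one of $u_t$ and $v_t$ exceeds. Fix $j'$ and record, as a pair of
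bits, which of the letters in positions $i$ and $i+1$ exceed it. For $u$ the
pair is $00$, $01$ or $11$, and for $v$ it is $00$, $10$ or $11$. If either
pair is constant, swapping the bits of $v$ does not change the number of
mismatches. Otherwise that number drops from $2$ to $0$, and this is what
happens for $j'=j$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $u\preceq v$ be words of length $n$ over $[k]$. Suppose that $v$ can be
sorted using $T$ of the $\ell$-reversals and $T'$ swaps. Then $u$ can be sorted
using at most $T$ of the $\ell$-reversals and at most $T'+\binom\ell2nk/2$
swaps.
\end{proposition}
\begin{proof}
Write each $\ell$-reversal in the sequence for $v$ as a product of
$\binom\ell2$ swaps, and go through all the swaps in order. At the swap $s_i$,
replace the current pair $(u,v)$ by $(u,vs_i)$ if $i$ and $i+1$ form a
violating pair, and by $(us_i,vs_i)$ otherwise. By Lemma~\ref{lem:violating}
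the relation $u\preceq v$ is maintained. At the end $v$ is weakly increasing,
and hence so is $u$.

The discrepancy starts below $nk$. It drops by at least $2$ at each violating
pair and is unchanged at every other step. Thus we encounter at most $nk/2$
violating pairs.

Now consider one of the $\ell$-reversals. If no violating pair occurs among its
$\binom\ell2$ swaps, then their combined effect on $u$ is that same
$\ell$-reversal, and we perform it as a single move. Otherwise we perform, one
at a time, the swaps that were applied to $u$. The second case occurs at most
$nk/2$ times. Each of the original $T'$ swaps is either performed or skipped.
\end{proof}

\section{The diameter}

It remains to pass from words back to permutations. Given a positive integer
$w$, give the value $v\in[n]$ the \emph{colour} $\lceil v/w\rceil$, so that
there are $k=\lceil n/w\rceil$ colours. The \emph{colour word} of a permutation
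lists the colours of its entries.

\begin{lemma}\label{lem:colour}
The colour word of any permutation of $[n]$ can be sorted using $O(nk)$ swaps
and at most $n^2/(2g)$ of the $\ell$-reversals.
\end{lemma}
\begin{proof}
Let $u$ be the given colour word and $v$ that of $\delta_n$. Since $v$ is
weakly decreasing, $u\preceq v$. The moves of Proposition~\ref{prop:plan} sort
$v$, so Proposition~\ref{prop:transfer} applies.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Fix $\ell\ge3$, and allow any set of moves that includes all swaps and all
$\ell$-reversals. The greatest number of moves needed to sort a permutation of
$[n]$ is
\[
  \frac{n^2}{2\lfloor \ell^2/3\rfloor}+O(n^{3/2}).
\]
In particular this is the value of $D_\ell(n)$, and $D_3(n)=n^2/6+O(n^{3/2})$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:lower}, sorting $\delta_n$ takes at least
$n^2/(2g)-O(n)$ moves. For the upper bound take $w=\lceil\sqrt n\,\rceil$, so
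that $k=O(\sqrt n)$, and apply the moves of Lemma~\ref{lem:colour} to the given
permutation. Each colour then occupies its correct interval of at most $w$
positions, and fewer than $nw/2$ further swaps finish the job. Altogether we
use at most $n^2/(2g)$ of the $\ell$-reversals and $O(n^{3/2})$ swaps.
\end{proof}

The formula also holds, trivially, for $\ell=2$. The table compares the
coefficient of $n^2$ with the lower bound $1/(\ell(\ell-1))$ that comes from
counting inversions.
\[
\begin{array}{c|ccccccc}
\ell&2&3&4&5&6&7&8\\\hline
\lim D_\ell(n)/n^2&1/2&1/6&1/10&1/16&1/24&1/32&1/42\\
\text{inversion bound}&1/2&1/6&1/12&1/20&1/30&1/42&1/56
\end{array}
\]

Since the proof uses so few swaps, we can afford to simulate them by other
moves. This settles the linear version of Chen and Skiena's problem
asymptotically for every fixed even length.

\begin{theorem}\label{thm:fixed}
Fix an even $\ell\ge4$. For $n\ge\ell+2$, the $\ell$-reversals generate the
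symmetric group if $\ell\equiv2\pmod4$ and the alternating group if
$\ell\equiv0\pmod4$. The diameter of this group with respect to the
$\ell$-reversals is
\[
  \frac{n^2}{2\lfloor \ell^2/3\rfloor}+O(n^{5/3}).
\]
\end{theorem}
\begin{proof}
The group was determined in~\cite{CS}; we include the short argument. Let $H$
be generated by the three $\ell$-reversals on the positions $1,\dots,\ell+2$.
The first followed by the second rotates the first $\ell+1$ positions by two
steps. As $\ell+1$ is odd, $H$ contains the cycle $\gamma=(1\ 2\cdots\ell+1)$.
Similarly it contains $\gamma'=(2\ 3\cdots\ell+2)$. Thus $H$ is $2$-transitive,
and it contains a $3$-cycle, namely $\gamma$ followed by the inverse of
$\gamma'$. By Jordan's theorem, that a primitive group containing a $3$-cycle
contains the alternating group, $H$ contains all even permutations of these
positions. An $\ell$-reversal is odd exactly when $\ell\equiv2\pmod4$, and the
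first claim follows.

The group contains $\delta_n$ or a permutation one swap away from it, so
Proposition~\ref{prop:lower} gives the lower bound. If $\ell\equiv2\pmod4$,
then $H$ is the full symmetric group on its positions. Each swap is then a
product of $O(1)$ of the $\ell$-reversals, and the upper bound follows from the
proof of Theorem~\ref{thm:main}.

Let $\ell\equiv0\pmod4$. Each $s_is_{i+1}$ is a product of $O(1)$ of the
$\ell$-reversals, so by telescoping $s_is_{i'}$ is a product of $O(|i-i'|)$ of
them. Pairing off consecutive factors, we obtain the following fact.
\begin{itemize}
\item[$(*)$] A product $s_{i_1}s_{i_2}\cdots s_{i_{2t}}$ of an even number of
swaps can be carried out with $O\bigl(\sum_h|i_{h+1}-i_h|\bigr)$ of the
$\ell$-reversals.
\end{itemize}
Take $w=\lceil n^{2/3}\rceil$, so that $k=O(n^{1/3})$, and apply the moves of
Lemma~\ref{lem:colour} to an even permutation, with one modification. Whenever
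a swap $s_i$ is due, choose $k+1$ consecutive positions that include $i$. Two
of them hold entries of the same colour, and we transpose those two entries
before making the swap. This does not affect the colour word. The transposition
is a product $s_fs_{f+1}\cdots s_{f'}\cdots s_{f+1}s_f$ of an odd number of
swaps, all within distance $k$ of $i$. By $(*)$, the transposition and $s_i$
together cost $O(k)$ of the $\ell$-reversals. So we sort the colour word with
$n^2/(2g)+O(nk^2)$ of the $\ell$-reversals.

The permutation is still even. Bubble sort, applied to the colours in turn from
left to right, therefore finishes the job with an even number of swaps. Each
colour needs at most $w$ passes over an interval of length at most $w$, so the
sum in $(*)$ is $O(nw)$. Since $nk^2+nw=O(n^{5/3})$, we are done.
\end{proof}

The plan of Section~\ref{sec:folds} also solves the non-adaptive version of the
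problem. A \emph{sorter} is a device that sorts the entries in a fixed interval
of at most $\ell$ positions.

\begin{theorem}
Fix $\ell\ge3$. The shortest sequence of sorters that sorts every permutation
of $[n]$ has length $n^2/(2\lfloor \ell^2/3\rfloor)+O(n)$.
\end{theorem}
\begin{proof}
On the input $\delta_n$ each sorter makes a move, so
Proposition~\ref{prop:lower} gives the lower bound. For the upper bound, place
a sorter on each block of the plan in Proposition~\ref{prop:plan}. Every
permutation $\pi$, viewed as a word over $[n]$, satisfies $\pi\preceq\delta_n$.
Apply the sorters to $\pi$ and the reversals to $\delta_n$. By
Lemma~\ref{lem:window} the relation $\preceq$ persists, and so $\pi$ ends up
sorted.
\end{proof}

We do not know the true size of the error term in Theorem~\ref{thm:main}. For
the decreasing permutation it is $O(n)$, by Propositions~\ref{prop:lower}
and~\ref{prop:plan}, and the exponent $3/2$ arises only from balancing the
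violating pairs against the final sorting of the colours. It would be
interesting to know whether some permutation needs superlinearly many more
reversals than $\delta_n$.

Theorem~\ref{thm:fixed} does not extend to all odd $\ell$. A reversal of odd
length preserves the parity of every position, and for $\ell=3$ the entries in
odd and in even positions must be sorted separately, which gives a diameter
asymptotic to $n^2/4$. We leave the other odd lengths open. Our results also do
not cover circular permutations, or lengths $\ell$ that grow with $n$.

\end{document}
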